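\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Non-spherical fusion categories of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a pivotal fusion category of rank $14$ which admits no spherical structure, and prove that there is no such category of rank at most $8$. We also construct a fusion category of rank $24$ which admits no pivotal structure. The smallest examples previously available had ranks $192$ and $48$ respectively, and the lower bound was $5$. Both of our examples come from one modular category, built from $SU(2)_6$ and a Galois conjugate of it. This category is equivalent to its reverse, but only by equivalences which exchange its two pivotal structures.
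\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

All categories in this paper are defined over $\C$. The \emph{rank} of a fusion category is the number of its isomorphism classes of simple objects. A \emph{pivotal structure} is a monoidal isomorphism from the identity functor to the double dual. It is \emph{spherical} if every object has the same dimension as its dual. For background on fusion categories see \cite{ENO1} and \cite{DGNO}.

Classifications of fusion categories by rank, such as \cite{Ostrik}, rely on dimensions and on the modularity of the Drinfeld center, so they require a spherical structure. Etingof, Nikshych and Ostrik conjectured that a pivotal structure always exists \cite[Conjecture 2.8]{ENO1}. In their work on rank three, Hagge and Hong \cite{HH} took up the further question of whether a pivotal structure can always be made spherical. They showed that a counterexample needs at least five simple objects. Dong, Palcoux and Plessis have since proved that every fusion category of rank four is spherical \cite{DPP}.

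Both questions have recently been answered in the negative. Lin and Zheng \cite{LZ} found a fusion category of rank $48$ with no pivotal structure, using conformal embeddings of $\mathfrak{sp}_6$ and $\mathfrak{g}_2$ at level $4$. Lin, Wang and Zheng \cite{LWZ} explained that example by means of Gauss sums. They also showed how to turn a non-spherical category of rank $r$ into a pivotal non-spherical one of rank $4r$, which gives an example of rank $192$. For the classification program the remaining question is how early these phenomena begin.

We show that the least rank of a pivotal fusion category with no spherical structure lies between $9$ and $14$, and that the least rank of a non-pivotal fusion category is at most $24$. Our examples are graded extensions of ribbon categories, and all the computations can be checked by hand.

Several ingredients come from elsewhere. The idea of producing an algebra with a summand of negative dimension from a Galois automorphism sending $\sqrt2$ to $-\sqrt2$ is due to Lin and Zheng. The use of Gauss sums and of the sign object to control pivotal structures follows \cite{LWZ}. The even part of $SU(2)_6$ is known to be equivalent to its reverse. This is the time reversal symmetry of \cite{FCV}, and it is reflected in the dihedral Brauer--Picard group computed in \cite{EM}. Our way of combining categories along a fermion is that of \cite{BGH}. A general obstruction theory for pivotal structures on graded extensions is given in \cite{CJN}; we prove directly the special case that we need.

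We do not determine either least rank exactly. Nor do we settle two larger problems: whether there are finitely many fusion categories of each rank, as asked in \cite{HH}, and whether every braided fusion category is pivotal.

\section{Main theorem and outline}\label{sec_outline}

For a braided category $\cat B$, let $\cat B^{\rev}$ be the same monoidal category with the inverse braiding.

\begin{thrm}[Main Theorem]\label{thm_main}
\leavevmode
\begin{enumerate}
\item\label{main_modular} There is a modular category $\cat P$ of rank $14$ with exactly two pivotal structures, such that braided equivalences $\cat P\to\cat P^{\rev}$ exist and all of them exchange the two pivotal structures.
\item\label{main_nonpivotal} The category $\cat P$ has a $\Z/2$-graded extension $\cat F$ of rank $24$ which admits no pivotal structure.
\item\label{main_nonspherical} The category $\cat F$ has a fusion subcategory of rank $14$ which admits a pivotal structure but no spherical structure.
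\item\label{main_lower} Every pivotal fusion category of rank at most $8$ admits a spherical structure.
\end{enumerate}
\end{thrm}

Section~\ref{sec_prelim} fixes notation and states the published results that we use.

Section~\ref{sec_modular} proves part \ref{main_modular}. It defines $\cat P$, whose simple objects are listed in Appendix~\ref{sec_appendix}, and obtains an equivalence with the reverse from a Lagrangian algebra in $\cat P\boxtimes\cat P$.

Section~\ref{sec_nonpivotal} proves part \ref{main_nonpivotal}. The equivalence identifies the center of $\cat P$ with $\cat P\boxtimes\cat P$, and $\cat F$ is the extension determined by exchanging the two factors.

Section~\ref{sec_nonspherical} proves part \ref{main_nonspherical}. The category $\cat F$ turns out to be graded by $\Z/2\times\Z/2$. Its three subcategories of index two are pivotal, but they cannot all be spherical.

Section~\ref{sec_lower} proves part \ref{main_lower} by counting Galois conjugates of two characters of the Grothendieck ring.

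\section{Preliminaries and notational conventions}\label{sec_prelim}

We write $\Irr(\cat C)$ for the simple objects of $\cat C$ up to isomorphism, and $K(\cat C)$ for the complexified Grothendieck ring. It carries the bilinear form $\langle\ ,\ \rangle$ for which $\Irr(\cat C)$ is an orthonormal basis, and the $\C$-linear anti-automorphism $*$ induced by duality. Multiplication by a self-dual object is a symmetric operator. A \emph{character} is a unital algebra homomorphism $K(\cat C)\to\C$. The group $\Aut(\C)$ acts on fusion categories by Galois conjugation, and on characters through their values on $\Irr(\cat C)$.

\subsection{Pivotal structures}\label{sec_piv}

A pivotal structure $j$ gives a character $d_j$, the dimension, which is nonzero on every simple object. The pivotal structures, if there are any, form a torsor over the group $\Aut_\otimes(\id_{\cat C})$ of characters of the universal grading group. The \emph{slope} $X\mapsto d_j(X)/d_j(X^*)$ is an element of this group \cite[Section 4C]{BV}, and it is trivial exactly when $j$ is spherical. Changing $j$ by $\lambda$ multiplies $d_j$ by $\lambda$ and the slope by $\lambda^2$.

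A fusion category is \emph{pseudo-unitary} if $\dim\cat C=\FPdim\cat C$. It is then spherical, and this happens whenever $\FPdim\cat C$ is an integer \cite[Propositions 8.23 and 8.24]{ENO1}.

Every fusion category has a \emph{sphericalization} $\widetilde{\cat C}$ \cite[Remark 3.1 and Proposition 5.14]{ENO1}. This is a spherical fusion category whose objects are pairs $(X,\phi)$, with $\phi:X\to X^{**}$ a suitably normalized isomorphism. A simple $X$ has two lifts $(X,\pm\phi)$, whose dimensions are the square roots of the squared norm of $X$. They are exchanged by the object $\varepsilon=(\one,-1)$. This object has dimension $-1$, and it is central with the identity half-braiding. A spherical structure $j$ on $\cat C$ identifies $\widetilde{\cat C}$ with $\cat C\boxtimes\langle\varepsilon\rangle$, via $X\mapsto(X,j_X)$.

\subsection{Algebras in braided categories}

For an invertible object $X$ of a braided category, $q(X)$ denotes the scalar by which the braiding acts on $X\otimes X$. Given a spherical structure with dimension $d$ and twist $\theta$, one has $\theta_X=q(X)d(X)$ for such $X$. The \emph{Gauss sum} is
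\[\tau=\sum_{X\in\Irr}d(X)^2\theta_X .\]
We use the following facts about connected \'etale algebras in nondegenerate braided fusion categories.

\begin{enumerate}
\item[(A1)] \cite[Section 3]{DMNO}, \cite[Theorems 1.17, 1.18 and 4.5]{KO}. The category $\cat B_A^0$ of local $A$-modules is nondegenerate, of Frobenius--Perron dimension $\FPdim(\cat B)/\FPdim(A)^2$. A connected \'etale algebra in $\cat B^0_A$ is also one in $\cat B$. Suppose that $\cat B$ is modular, $\theta_A=\id$ and $d(A)\neq0$. Then $\cat B_A^0$ is modular with the inherited twist, a local module $M$ has dimension $d(M)/d(A)$, and the Gauss sum is $\tau(\cat B)/d(A)$.

\item[(A2)] \cite[Theorem 3.6]{DNO}. Let $\cat D_i\subset\cat B_i$ be fusion subcategories and let $S:\cat D_1\to\cat D_2^{\rev}$ be a braided equivalence. Then
\[\bigoplus_{X\in\Irr(\cat D_1)}X\boxtimes S(X)^*\]
is a connected \'etale algebra in $\cat B_1\boxtimes\cat B_2$, of Frobenius--Perron dimension $\FPdim\cat D_1$. Every connected \'etale algebra which meets $\cat B_1\boxtimes\one$ and $\one\boxtimes\cat B_2$ only in the unit has this form.
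\end{enumerate}

\subsection{Graded extensions}

Let $\cat C=\bigoplus_{g\in G}\cat C_g$ be a faithful grading, with trivial component $\cat E$. Then $G$ acts on the center $\cat Z(\cat E)$ by braided autoequivalences $\Phi_g$. We use the following facts.

\begin{enumerate}
\item[(G1)] \cite[Section 3]{GNN}. For $Y\in\cat Z(\cat E)$ and $X\in\cat C_g$ there is an isomorphism $\Phi_g(Y)\otimes X\cong X\otimes Y$ in $\cat C$.
\item[(G2)] \cite[Theorem 3.5 and Corollary 3.7]{GNN}. The objects of $\cat Z(\cat C)$ whose underlying object lies in $\cat E$ form the equivariantization $\cat Z(\cat E)^G$. The forgetful functor to $\cat Z(\cat E)$ restricts half-braidings.
\item[(G3)] \cite[Theorems 1.1 and 1.3]{ENO2}. Every action of $\Z/2$ on $\cat Z(\cat E)$ by braided autoequivalences arises from a $\Z/2$-graded extension of $\cat E$. Indeed, the first obstruction vanishes because an action is given, and the second lies in $H^4(\Z/2,\C^\times)=0$.
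\end{enumerate}

Let $I_{\cat C}\in\cat Z(\cat C)$ be the image of $\one$ under the adjoint of the forgetful functor. For $\lambda\in\Aut_\otimes(\id_{\cat C})$, let $\one_\lambda\in\cat Z(\cat C)$ be the unit object with half-braiding $\lambda$. Every half-braiding on $\one$ has this form.

\begin{lmm}\label{lmm_graded}
In this situation the following hold.
\begin{enumerate}
\item[(a)] $\rank\cat C=\sum_{g\in G}\dim\Hom(I_{\cat E},\Phi_g(I_{\cat E}))$.
\item[(b)] If $G$ is cyclic, $\lambda\in\Aut_\otimes(\id_{\cat E})$, and $\Phi_g(\one_\lambda)\cong\one_\lambda$ for all $g$, then $\lambda$ extends to an element of $\Aut_\otimes(\id_{\cat C})$.
\item[(c)] For a character $\chi$ of $K(\cat C)$, put $r_g^\chi=\sum_{m\in\Irr(\cat C_g)}\chi(m)\,m$. Then $X r_g^\chi=\chi(X^*)\,r_g^\chi$ for all $X\in\cat E$.
\end{enumerate}
\end{lmm}

\begin{proof}
(a) The underlying object of $I_{\cat C}$ is $\bigoplus_{X\in\Irr(\cat C)}X\otimes X^*$ \cite[Proposition 5.4]{ENO1}. By adjunction, $\rank\cat C=\dim\Hom(I_{\cat C},I_{\cat C})$. By (G2), $I_{\cat C}$ is the equivariant object induced from $I_{\cat E}$, and its image in $\cat Z(\cat E)$ is $\bigoplus_g\Phi_g(I_{\cat E})$. A second use of adjunction gives the formula.

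(b) Since $H^2(G,\C^\times)=0$, the invariant simple object $\one_\lambda$ has an equivariant structure. By (G2), this is a half-braiding on $\one$ in $\cat C$ extending $\lambda$.

(c) The coefficient of a simple $n\in\cat C_g$ in $Xr_g^\chi$ is
\[\sum_m\chi(m)\langle m,X^*n\rangle=\chi(X^*)\chi(n).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm_main} part \ref{main_modular}: the modular category}\label{sec_modular}

\subsection{Three categories with a fermion}

Put $\zeta=e^{2\pi i/32}$. Let $\cat B$ be the modular category of $\mathfrak{sl}_2$ at level $6$. Its simple objects $V_0,\dots,V_6$ satisfy
\[
d(V_n)=\frac{\sin((n+1)\pi/8)}{\sin(\pi/8)},\qquad \theta_{V_n}=\zeta^{n(n+2)},\qquad V_6\otimes V_n\cong V_{6-n}.
\]
In particular
\[
d(V_1)=d(V_5)=\zeta^2+\zeta^{-2},\qquad d(V_2)=1+\sqrt2,\qquad d(V_3)=\sqrt2\,d(V_1).
\]
The object $V_6$ is invertible with $q(V_6)=-1$, and its double braiding with $V_n$ is $(-1)^n$. Let $\cat B_0$ be the subcategory spanned by the $V_n$ with $n$ even.

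\begin{lmm}\label{lmm_B0}
There is a braided equivalence $\cat B_0\to\cat B_0^{\rev}$.
\end{lmm}

\begin{proof}
The conformal embedding $(\mathfrak{sl}_2)_6\oplus(\mathfrak{sl}_2)_6\subset(\mathfrak{so}_9)_1$ gives a connected \'etale algebra $A\in\cat B\boxtimes\cat B$ with trivial twist. Its local modules form the category of $\mathfrak{so}_9$ at level $1$, which has dimension $4$ \cite[Section 6]{DMNO}. Thus $\FPdim A=\frac12\FPdim\cat B$.

The only simple object of $\cat B$ with trivial twist is $V_0$, so $A$ meets each factor only in the unit. By (A2), $A$ comes from a braid-reversing equivalence between two subcategories of $\cat B$ of index two. The only such subcategory is $\cat B_0$.
\end{proof}

Fix $\gamma\in\Aut(\C)$ with $\gamma(\zeta)=\zeta^3$. Then
\begin{equation}\label{eq_gamma}
\gamma(\sqrt2)=-\sqrt2,\qquad d(V_1)\,\gamma(d(V_1))=4\cos\tfrac{\pi}{8}\cos\tfrac{3\pi}{8}=\sqrt2 .
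\end{equation}
Let $\cat B^\gamma$ be the Galois conjugate of $\cat B$, with the conjugate spherical structure. Let $\cat L$ be the pointed modular category with group $\Z/4$, quadratic form $q(c)=\zeta^{4c^2}$, and all dimensions equal to $1$. In $\cat L$ one has $q(2)=-1$, and the double braiding of $2$ with $c$ is $(-1)^c$.

\subsection{The category $\cat P$}

Write $(a,b,c)$ for the simple object $V_a\boxtimes V_b^\gamma\boxtimes c$ of $\cat B\boxtimes\cat B^\gamma\boxtimes\cat L$. The objects
\[(0,0,0),\quad(6,6,0),\quad(6,0,2),\quad(0,6,2)\]
form a group $H\cong\Z/2\times\Z/2$ on which $q$, $d$ and $\theta$ are identically $1$. They span a Tannakian subcategory. Let $R$ be its regular algebra, and define
\[\cat P=(\cat B\boxtimes\cat B^\gamma\boxtimes\cat L)^0_R .\]
By (A1), $\cat P$ is modular. Denote its spherical structure by $j$ and its dimension function by $d$.

Equivalently, $\cat P$ is the de-equivariantization of the centralizer of $H$. This centralizer is spanned by the $(a,b,c)$ with $a\equiv b\equiv c\pmod 2$, and the common parity gives a grading $\cat P=\cat P_0\oplus\cat P_1$. A free $H$-orbit of simple objects gives one simple object of $\cat P$, with the same dimension and twist. An orbit with stabilizer of order two gives two simple objects, with the same twist and half the dimension.

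The $32$ even triples form eight free orbits. Let $f$, $s$ and $t$ be the images of $(6,0,0)$, $(2,0,0)$ and $(0,2,0)$. These three objects are self-dual, and the simple objects of $\cat P_0$ are $\one,f,s,fs,t,ft,st,fst$, with
\begin{equation}\label{eq_rules}
f^2=1,\qquad s^2=1+s+fs,\qquad t^2=1+t+ft .
\end{equation}
The object $f$ has $d(f)=1$ and $q(f)=-1$, and its double braiding with $\cat P_k$ is $(-1)^k$.

The $18$ odd triples form five orbits. Those of $(1,1,1)$, $(5,1,1)$, $(1,3,1)$ and $(3,1,1)$ are free, and give simple objects $u_1,u_2,w,w'$. That of $(3,3,1)$ has a stabilizer of order two, and gives simple objects $v_1,v_2$. So $\cat P$ has rank $14$. Using \eqref{eq_gamma}, the dimensions and twists of the odd objects are as follows:
\begin{equation}\label{eq_odd}
\begin{array}{c|cccc}
 & u_1,u_2 & v_1,v_2 & w & w'\\ \hline
d & \sqrt2 & -\sqrt2 & -2 & 2\\
\theta & \zeta^{3+9+4}=-1 & \zeta^{15+45+4}=1 & \zeta^{3+45+4}=\zeta^{20} & \zeta^{15+9+4}=\zeta^{28}
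\end{array}
\end{equation}
The complete list is in Appendix~\ref{sec_appendix}. It shows that each of $\cat P_0$ and $\cat P_1$ has dimension $16$, and that $\one$ and $f$ are the only invertible objects. The even objects contribute nothing to the Gauss sum, because tensoring with $f$ negates their twists. Therefore
\begin{equation}\label{eq_gauss}
\tau(\cat P,j)=-4+4+4(\zeta^{20}+\zeta^{28})=-4\sqrt2\,i .
\end{equation}

By \eqref{eq_rules}, the objects $s$, $t$ and $f$ lie in the adjoint subcategory of $\cat P_0$. So $\cat P_0$ has no nontrivial grading, and the restriction of $j$ is its only pivotal structure. It follows that the universal grading of $\cat P$ is the parity grading. Hence $\cat P$ has exactly two pivotal structures, $j$ and $j'$. The second is also spherical. It negates the dimensions and twists of the odd objects, so $\tau(\cat P,j')=4\sqrt2\,i$.

\subsection{An equivalence with the reverse}

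\begin{lmm}\label{lmm_T}
There is a braided equivalence $\cat P\to\cat P^{\rev}$.
\end{lmm}

\begin{proof}
Take the product of three equivalences: the one in Lemma~\ref{lmm_B0}, its conjugate under $\gamma$, and the identity of the symmetric subcategory $\langle2\rangle\subset\cat L$. This product preserves $H$. It therefore preserves the regular algebra $R$ up to isomorphism, and induces a braided equivalence $S:\cat P_0\to\cat P_0^{\rev}$. Clearly $S(f)\cong f$, and $S$ preserves the unique pivotal structure of $\cat P_0$. Thus the algebra
\[A_0=\bigoplus_{X\in\Irr(\cat P_0)}X\boxtimes S(X)^*\in\cat P\boxtimes\cat P\]
of (A2) has trivial twist and dimension $16$.

Let $\cat Q=(\cat P\boxtimes\cat P)^0_{A_0}$. By (A1) and \eqref{eq_gauss}, $\cat Q$ is modular, with
\[\FPdim\cat Q=4,\qquad \tau(\cat Q)=(-4\sqrt2\,i)^2/16=-2 .\]

The invertible summand $f\boxtimes f$ of $A_0$ acts invertibly on every module, so it centralizes every local module. Hence $\cat Q=\cat Q_0\oplus\cat Q_1$, where the objects of $\cat Q_k$ have their underlying objects in $\cat P_k\boxtimes\cat P_k$. The free module $\bar f$ on $f\boxtimes\one$ is local and invertible, with dimension $1$ and twist $-1$. Its double braiding with $\cat Q_k$ is $(-1)^k$.

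Since $\cat Q$ is nondegenerate, it follows that $\Irr(\cat Q_0)=\{\one,\bar f\}$ and that $\cat Q_1$ has Frobenius--Perron dimension $2$. There are two possibilities. Either $\cat Q_1$ has two invertible simple objects $e$ and $\bar f\otimes e$, which have the same twist, or it has a single simple object $e$, of dimension $\pm\sqrt2$. In both cases $\tau(\cat Q)=2\theta_e$, and so $\theta_e=-1$.

The underlying object of $e$ is therefore a sum of objects $X\boxtimes Y$ with $X,Y$ odd and $\theta_X\theta_Y=-1$. By \eqref{eq_odd}, the pair $\{X,Y\}$ is either $\{u_k,v_l\}$ or $\{w,w'\}$. Thus $d(X)d(Y)$ is $-2$ or $-4$. By (A1), the dimension of $e$ in $\cat Q$ is a negative rational number. So $e$ is invertible of dimension $-1$, and $q(e)=1$. Moreover $q(e\otimes e)=q(e)^4=1\ne q(\bar f)$, so $e\otimes e\cong\one$.

Hence $\one\oplus e$ is a connected \'etale algebra in $\cat Q$. Regarded in $\cat P\boxtimes\cat P$, it is a connected \'etale algebra $A$ with
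\[\FPdim A=2\FPdim A_0=\FPdim\cat P .\]
As an object, $A$ is the sum of $A_0$ and an object of $\cat P_1\boxtimes\cat P_1$, so it meets each factor only in the unit. By (A2), $A$ comes from a braid-reversing equivalence between two subcategories of $\cat P$. Both have Frobenius--Perron dimension $\FPdim\cat P$, so both are all of $\cat P$.
\end{proof}

Let $T:\cat P\to\cat P^{\rev}$ be any braided equivalence. The pullback $T^*j$ is a spherical structure on $\cat P$, and
\[\tau(\cat P,T^*j)=\tau(\cat P^{\rev},j)=\overline{\tau(\cat P,j)}=4\sqrt2\,i .\]
So $T^*j=j'$. This proves part \ref{main_modular}. In terms of dimensions, it says that
\begin{equation}\label{eq_sign}
d(T(X))=(-1)^k\,d(X)\qquad\text{for }X\in\cat P_k .
\end{equation}

\section{Proof of Theorem~\ref{thm_main} part \ref{main_nonpivotal}: the absence of pivotal structures}\label{sec_nonpivotal}

\subsection{Choosing the equivalence}

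\begin{lmm}\label{lmm_choice}
The equivalence $T$ can be chosen so that $T^2$ fixes exactly ten simple objects.
\end{lmm}

\begin{proof}
Any $T$ fixes $f$. By \eqref{eq_sign}, it sends $s$ to $s$ or $fs$, and $t$ to $t$ or $ft$. So $T^2$ fixes the eight even simple objects. By \eqref{eq_sign} and \eqref{eq_odd}, $T$ exchanges $w$ with $w'$, and $\{u_1,u_2\}$ with $\{v_1,v_2\}$. On these last four objects it is either a $4$-cycle, in which case we are done, or a product of two transpositions.

The character group of $H$ acts on $\cat P$ by braided autoequivalences, and the equivariantization is the centralizer of $H$. The simple summands of the image in $\cat P$ of a simple object of this centralizer form a single orbit. So some element $\mu$ of the group exchanges $v_1$ and $v_2$, and $\mu$ fixes all other simple objects. If $T$ acts as a product of two transpositions, then $T\mu$ acts as a $4$-cycle.
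\end{proof}

Fix such a $T$. Since $\cat P$ is nondegenerate, there are braided equivalences
\[\cat P\boxtimes\cat P\xrightarrow{\ \id\boxtimes T\ }\cat P\boxtimes\cat P^{\rev}\longrightarrow\cat Z(\cat P).\]
Under this identification, the forgetful functor sends $X\boxtimes Y$ to $X\otimes T(Y)$. Consequently
\[I_{\cat P}=\bigoplus_{X\in\Irr(\cat P)}T(X)^*\boxtimes X .\]

\subsection{The extension}

The group $\Z/2$ acts on $\cat P\boxtimes\cat P$ by the braided autoequivalence $\Phi$ which exchanges the factors. Let
\[\cat F=\cat P\oplus\cat M\]
be an extension inducing this action, as provided by (G3).

The summand $T(X)^*\boxtimes X$ of $I_{\cat P}$ occurs in $\Phi(I_{\cat P})$ exactly when $T^2(X)\cong X$. By Lemmas~\ref{lmm_graded}(a) and \ref{lmm_choice},
\[\rank\cat F=14+10=24 .\]

\begin{lmm}\label{lmm_nochar}
Let $\chi$ be a character of $K(\cat F)$ whose restriction to $K(\cat P)$ is $d_j$ or $d_{j'}$. Then $\chi$ vanishes on $\cat M$.
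\end{lmm}

\begin{proof}
Let $m\in\cat M$. Applying (G1) to $\one\boxtimes u_1$ gives $u_1\otimes m\cong m\otimes T(u_1)$. By \eqref{eq_sign}, $\chi(T(u_1))=-\chi(u_1)\neq0$. Hence $\chi(m)=0$.
\end{proof}

A pivotal structure on $\cat F$ would restrict to $j$ or $j'$ on $\cat P$, and its dimension character would be nonzero on the simple objects of $\cat M$. Lemma~\ref{lmm_nochar} excludes this, which proves part \ref{main_nonpivotal}.

\section{Proof of Theorem~\ref{thm_main} part \ref{main_nonspherical}: the absence of spherical structures}\label{sec_nonspherical}

\subsection{Cyclic extensions of $\cat P_0$ are pivotal}

\begin{lmm}\label{lmm_cyclic}
Let $\cat C$ be faithfully graded by a cyclic group, with trivial component $\cat P_0$. Then $\cat C$ admits a pivotal structure.
\end{lmm}

\begin{proof}
The sphericalization $\widetilde{\cat C}$ is graded by the same group, with trivial component $\cat E=\cat P_0\boxtimes\langle\varepsilon\rangle$. Since $\cat P_0$ has no nontrivial grading, $\Aut_\otimes(\id_{\cat E})=\{1,\lambda\}$, where $\lambda$ is $1$ on $\cat P_0$ and $-1$ on $\varepsilon$.

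The invertible objects of $\cat E$ are $\one$, $f$, $\varepsilon$ and $f\varepsilon$. The object $f$ is made central by the braiding of $\cat P_0$, and $\varepsilon$ is central as in Section~\ref{sec_piv}. So the invertible objects of $\cat Z(\cat E)$ form a group $(\Z/2)^3$ with generators $f$, $\varepsilon$ and $\one_\lambda$. They satisfy
\[
q(f)=-1,\quad q(\varepsilon)=q(\one_\lambda)=1,\qquad d(f)=d(\one_\lambda)=1,\quad d(\varepsilon)=-1 .
\]
The only nontrivial double braiding between generators is that of $\varepsilon$ with $\one_\lambda$.

Each $\Phi_g$ is braided, and it fixes $\varepsilon$ because $\varepsilon$ is central in $\widetilde{\cat C}$. Therefore
\[\Phi_g(\one_\lambda)\cong f^a\varepsilon^b\,\one_\lambda\qquad\text{for some }a,b\in\{0,1\}.\]
Since $\widetilde{\cat C}$ is spherical, (G1) shows that $\Phi_g$ preserves dimensions, so $b=0$. Since $\Phi_g$ preserves $q$, also $a=0$. By Lemma~\ref{lmm_graded}(b), $\lambda$ extends to a tensor automorphism of the identity of $\widetilde{\cat C}$, which we again call $\lambda$.

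For a simple $X\in\cat C$ with lift $(X,\phi)$, put $p_X=\lambda_{(X,\phi)}\,\phi$. This does not depend on the lift, because $\lambda_\varepsilon=-1$. So $p$ defines a natural isomorphism from $\id_{\cat C}$ to the double dual. It is monoidal because $\phi$ and $\lambda$ are monoidal on $\widetilde{\cat C}$.
\end{proof}

\subsection{The grading of $\cat F$}

Let $\pi\in\Aut_\otimes(\id_{\cat P})$ be the parity automorphism. The only nontrivial invertible object of $\cat P\boxtimes\cat P$ with underlying object $\one$ is $f\boxtimes f$. So $\one_\pi=f\boxtimes f$, and this object is fixed by $\Phi$. By Lemma~\ref{lmm_graded}(b), $\pi$ extends to $\cat F$.

Together with the decomposition $\cat P\oplus\cat M$, this gives a faithful grading of $\cat F$ by a group $G$ of order four, with trivial component $\cat P_0$. By Lemma~\ref{lmm_cyclic} and part \ref{main_nonpivotal}, $G$ is not cyclic. Thus
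\[\cat F=\cat P_0\oplus\cat P_1\oplus\cat M_+\oplus\cat M_-,\]
and $\cat F_\pm=\cat P_0\oplus\cat M_\pm$ are fusion subcategories. Both are pivotal, by Lemma~\ref{lmm_cyclic}.

\begin{lmm}\label{lmm_notboth}
At least one of $\cat F_+$ and $\cat F_-$ admits no spherical structure.
\end{lmm}

\begin{proof}
Suppose that both do. Then for each $g\neq1$ in $G$, the category $\cat P_0\oplus\cat F_g$ has a spherical structure, where $\cat F_g$ is the component of degree $g$. For $\cat F_g=\cat P_1$ we take $j$. Let $d_g$ be the corresponding dimension character. Its restriction to $\cat P_0$ is $d$, by uniqueness of the pivotal structure there. Put
\[r_1=\sum_{X\in\Irr(\cat P_0)}d(X)X,\qquad r_g=\sum_{m\in\Irr(\cat F_g)}d_g(m)\,m .\]
By sphericity, $r_g^*=r_g$ for every $g$. For $Y\in\cat P_0\oplus\cat F_g$, Frobenius reciprocity gives
\[Y(r_1+r_g)=(r_1+r_g)Y=d_g(Y)(r_1+r_g).\]
Separating degrees, we obtain
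\[
Xr_1=r_1X=d(X)r_1,\qquad mr_1=r_1m=d_g(m)r_g,\qquad r_g^2=16\,r_1
\]
for $X\in\cat P_0$ and $m\in\cat F_g$.

So $r_1/16$ is a central idempotent of $K(\cat F)$, and the algebra $r_1K(\cat F)$ has the basis $\{r_g\}_{g\in G}$. Write $r_gr_h=c\,r_{gh}$. Applying $*$ gives $r_hr_g=c\,r_{gh}$. Thus this algebra is commutative, and so it has a character.

Composing that character with multiplication by $r_1/16$ gives a character $\chi$ of $K(\cat F)$. It equals $d$ on $\cat P_0$, and $\chi(r_g)=\pm16$, so it equals $\pm d_g$ on each $\cat F_g$. Then $\chi$ restricts to $d_j$ or $d_{j'}$ on $\cat P$ and does not vanish on $\cat M$. This contradicts Lemma~\ref{lmm_nochar}.
\end{proof}

Choose the labels so that $\cat F_-$ admits no spherical structure.

\subsection{The rank of $\cat F_-$}

For each of $\cat F_\pm$, consider four characters of its Grothendieck ring: $\FPdim$, the dimension for a pivotal structure, and their conjugates under $\gamma$. On $(s,t)$ they take the four values $(1\pm\sqrt2,1\pm\sqrt2)$. The two signs agree for $\FPdim$ and its conjugate, and differ for the other two characters. By Lemma~\ref{lmm_graded}(c), they give four independent eigenvectors in $K(\cat M_\pm)$. So each of $\cat M_\pm$ has at least four simple objects.

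The slope of a pivotal structure on $\cat F_-$ is trivial on $\cat P_0$ and is not trivial everywhere. Hence it is $-1$ on $\cat M_-$. In particular no simple object of $\cat M_-$ is self-dual, and $\cat M_-$ has even rank. Since $\cat M$ has rank $10$, the rank of $\cat M_-$ is $4$ or $6$.

Suppose that it is $4$. Then the four eigenvectors form a basis of $K(\cat M_-)$. Duality fixes the two which come from $\FPdim$, and negates the two which come from the pivotal dimension. Comparing eigenvalues, for all $m\in K(\cat M_-)$ we get
\[(s-1)^2m=(t-1)^2m=2m,\qquad (s-1)(t-1)m=2m^* .\]

Let $m$ be a simple object of $\cat M_-$ of least Frobenius--Perron dimension. The vector $(s-1)m$ has squared length $2$, so it has two nonzero coefficients, each $\pm1$. Only the coefficient of $m$ can be negative. The two coefficients cannot both be positive, because
\[\FPdim((s-1)m)=\sqrt2\FPdim(m)<2\FPdim(m).\]
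So $(s-1)m=n-m$ for a simple $n\ne m$. In the same way $(t-1)m=n'-m$ for a simple $n'\neq m$. Then
\[0=2\langle m,m^*\rangle=\langle(s-1)m,(t-1)m\rangle=1+\langle n,n'\rangle,\]
which is impossible.

Therefore $\cat M_-$ has rank $6$, and $\cat F_-$ has rank $14$. This proves part \ref{main_nonspherical}.

\section{Proof of Theorem~\ref{thm_main} part \ref{main_lower}: the lower bound}\label{sec_lower}

Let $\cat C$ be a pivotal fusion category with no spherical structure, and let $d$ be its dimension character. Let $U$ be the abelianization of the universal grading group. By Section~\ref{sec_piv}, the slope is not a square in the character group of $U$. The squares are precisely the characters which are trivial on the $2$-torsion of $U$. So there is an element $a\in U$ of order two on which the slope is $-1$.

Let $\cat E$ be the trivial component of the $U$-grading, and let $\cat N$ be the component of degree $a$. Then $\cat E$ is spherical, while
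\begin{equation}\label{eq_slope}
d(m^*)=-d(m)\qquad\text{for }m\in\cat N .
\end{equation}

\begin{lmm}\label{lmm_four}
No Galois conjugate of $\cat E$ is pseudo-unitary, and each of $\cat E$ and $\cat N$ has at least four simple objects.
\end{lmm}

\begin{proof}
We have $\dim\cat C=|U|\dim\cat E$ and $\FPdim\cat C=|U|\FPdim\cat E$ \cite[Corollary 4.28]{DGNO}. If a conjugate of $\cat E$ were pseudo-unitary, the corresponding conjugate of $\cat C$ would be pseudo-unitary too, and hence spherical. Conjugating back would make $\cat C$ spherical. This proves the first assertion.

It follows that $\FPdim\cat E$ is irrational, so the character $\FPdim$ of $K(\cat E)$ has at least two Galois conjugates. In a spherical fusion category, every formal codegree lies in the field generated by the dimensions of objects \cite[Corollary 2.15]{Ostrik}. This applies to $\FPdim\cat E$, so the restriction of $d$ to $K(\cat E)$ also has at least two conjugates. The two Galois orbits are disjoint, by the first assertion. Hence $K(\cat E)$ has at least four characters, and $\rank\cat E\geq4$.

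Each of these characters is the restriction of a conjugate of $\FPdim$ or of $d$ on $K(\cat C)$, and so extends to a character which is nonzero on all simple objects. By Lemma~\ref{lmm_graded}(c), they give four independent eigenvectors in $K(\cat N)$.
\end{proof}

Now suppose that $\rank\cat C\le8$. Then $\cat E$ and $\cat N$ both have rank four. By \cite[Theorem 3.1]{DPP}, a fusion category of rank four with no pseudo-unitary Galois conjugate has the fusion rules of the product of two Fibonacci categories. This result is needed only here, to exclude rank $8$. Thus $K(\cat E)$ is generated by commuting self-dual simple objects $x$ and $y$, with
\[x^2=1+x,\qquad y^2=1+y .\]

The element $(2x-1)(2y-1)$ takes the value $5$ under $\FPdim$ and its conjugate. It takes the value $-5$ under the other two characters, which are $d$ and its conjugate. The four eigenvectors of Lemma~\ref{lmm_four} form a basis of $K(\cat N)$. Duality fixes the first two, and by \eqref{eq_slope} it negates the last two. Hence
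\[(2x-1)(2y-1)\,m=5m^*\qquad\text{for all }m\in K(\cat N).\]

Let $m$ be a simple object of $\cat N$ of least Frobenius--Perron dimension. Since $1<\FPdim x=\FPdim y<2$, the objects $x\otimes m$ and $y\otimes m$ are simple and are not isomorphic to $m$. By \eqref{eq_slope}, $m$ is not self-dual. Therefore
\[0=5\langle m,m^*\rangle=\langle(2x-1)m,(2y-1)m\rangle=4\langle xm,ym\rangle+1,\]
a contradiction. So $\rank\cat C\geq9$, which completes the proof of Theorem~\ref{thm_main}.

\appendix

\section{The simple objects of $\cat P$}\label{sec_appendix}

The table gives the dimensions and twists for the spherical structure $j$, with $\zeta=e^{2\pi i/32}$. The first five rows make up $\cat P_0$. For $j'$, negate the last two entries in each of the remaining four rows.

\[
\begin{array}{l|l|c|c|c}
\text{object} & \text{comes from} & \FPdim & d & \theta\\ \hline
\one & (0,0,0) & 1 & 1 & 1\\
f & (6,0,0) & 1 & 1 & -1\\
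s,\ fs & (2,0,0),\ (4,0,0) & 1+\sqrt2 & 1+\sqrt2 & i,\ -i\\
t,\ ft & (0,2,0),\ (0,4,0) & 1+\sqrt2 & 1-\sqrt2 & -i,\ i\\
st,\ fst & (2,2,0),\ (4,2,0) & 3+2\sqrt2 & -1 & 1,\ -1\\ \hline
u_1,\ u_2 & (1,1,1),\ (5,1,1) & 2+\sqrt2 & \sqrt2 & -1\\
v_1,\ v_2 & (3,3,1) & 2+\sqrt2 & -\sqrt2 & 1\\
w & (1,3,1) & 2+2\sqrt2 & -2 & \zeta^{20}\\
w' & (3,1,1) & 2+2\sqrt2 & 2 & \zeta^{28}
\end{array}
\]

Thus $\cat P_0$ has dimension $16$ and Frobenius--Perron dimension $48+32\sqrt2$. The categories $\cat F_-$ and $\cat F$ have dimensions $32$ and $64$.

\begin{thebibliography}{10}

\bibitem{BV}
A.~Brugui\`eres and A.~Virelizier.
\newblock On the center of fusion categories.
\newblock {\em Pacific J. Math.}, 264(1):1--30, 2013.

\bibitem{BGH}
P.~Bruillard, C.~Galindo, T.~Hagge, S.-H. Ng, J.~Y. Plavnik, E.~C. Rowell, and Z.~Wang.
\newblock Fermionic modular categories and the 16-fold way.
\newblock {\em J. Math. Phys.}, 58:041704, 2017.

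\bibitem{CJN}
A.~Czenky, D.~Jaklitsch, D.~Nikshych, J.~Plavnik, D.~Reutter, S.~Sanford, and H.~Yadav.
\newblock Pivotal Brauer--Picard groupoids and graded extensions.
\newblock Preprint, 2025.

\bibitem{DMNO}
A.~Davydov, M.~M\"uger, D.~Nikshych, and V.~Ostrik.
\newblock The Witt group of non-degenerate braided fusion categories.
\newblock {\em J. Reine Angew. Math.}, 677:135--177, 2013.

\bibitem{DNO}
A.~Davydov, D.~Nikshych, and V.~Ostrik.
\newblock On the structure of the Witt group of braided fusion categories.
\newblock {\em Selecta Math. (N.S.)}, 19:237--269, 2013.

\bibitem{DPP}
J.~Dong, S.~Palcoux, and A.~Plessis.
\newblock Classifying Grothendieck rings of fusion categories of rank four.
\newblock arXiv:2609.33272.

\bibitem{DGNO}
V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
\newblock On braided fusion categories I.
\newblock {\em Selecta Math. (N.S.)}, 16:1--119, 2010.

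\bibitem{EM}
C.~Edie-Michell.
\newblock The Brauer--Picard groups of the fusion categories coming from the $ADE$ subfactors.
\newblock arXiv:1709.04721.

\bibitem{ENO1}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
\newblock On fusion categories.
\newblock {\em Ann. of Math.}, 162(2):581--642, 2005.

\bibitem{ENO2}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
\newblock Fusion categories and homotopy theory.
\newblock {\em Quantum Topol.}, 1(3):209--273, 2010.

\bibitem{FCV}
L.~Fidkowski, X.~Chen, and A.~Vishwanath.
\newblock Non-abelian topological order on the surface of a 3D topological superconductor from an exactly solved model.
\newblock {\em Phys. Rev. X}, 3:041016, 2013.

\bibitem{GNN}
S.~Gelaki, D.~Naidu, and D.~Nikshych.
\newblock Centers of graded fusion categories.
\newblock {\em Algebra Number Theory}, 3(8):959--990, 2009.

\bibitem{HH}
T.~J. Hagge and S.-M. Hong.
\newblock Some non-braided fusion categories of rank 3.
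\newblock arXiv:0704.0208.

\bibitem{KO}
A.~Kirillov, Jr. and V.~Ostrik.
\newblock On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories.
\newblock {\em Adv. Math.}, 171(2):183--227, 2002.

\bibitem{LWZ}
H.~Lin, Y.~Wang, and H.~Zheng.
\newblock Pivotal and spherical structures on fusion categories.
\newblock arXiv:2612.20813.

\bibitem{LZ}
H.~Lin and H.~Zheng.
\newblock Fusion categories without pivotal structures.
\newblock arXiv:2612.20629.

\bibitem{Ostrik}
V.~Ostrik.
\newblock Pivotal fusion categories of rank 3.
\newblock {\em Mosc. Math. J.}, 15(2):373--396, 2015.

\end{thebibliography}

\end{document}
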